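\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\klt}{\mathrm{klt}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
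\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the order type of log canonical volumes with arbitrary DCC coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the order type of the set of volumes of $d$-dimensional log canonical pairs, for every $d\geq 2$ and every DCC coefficient set. If the closure of the coefficient set has Cantor--Bendixson height $\beta$ away from $1$, the order type is $\omega^{\omega^{\alpha+d}}$ when $\beta=\alpha+1$, and $\omega^{\omega^{\beta+1}}$ when $\beta$ is a limit ordinal. In the first case, the smallest accumulation point of order $\omega^{\alpha+d-1}\cdot k$ grows linearly in $k$. This last statement uses finite generation of log canonical rings, and is unconditional for $d\leq 4$.
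\end{abstract}

\maketitle
\markboth{On the order type of log canonical volumes}{On the order type of log canonical volumes}
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$, and our terminology is that of \cite{KM98,BCHM}.

Let $\cC\subseteq[0,1]$ be a set satisfying the descending chain condition (DCC). Since zero coefficients are always allowed, we assume throughout that $0\in\cC$. For a positive integer $d$, we consider
\begin{itemize}
\item $\Vol(d,\cC)$: the volumes $\vol(K_X+B)>0$ of $d$-dimensional projective log canonical pairs $(X,B)$ with coefficients in $\cC$;
\item $\Vol_{\klt}(d,\cC)$: the subset given by klt pairs with $K_X+B$ ample.
\end{itemize}

These sets are well-ordered \cite{Ale94,HMX14}, so each has an order type, which measures how much it accumulates. Alexeev and W.~Liu \cite[Theorem~6.2]{AL19} found accumulation points of every finite order in dimension two. Shao \cite[Theorem~1.2]{Sha25} proved that $\Vol(d,\cC)$ has an infinite accumulation point for all $d\geq2$, and J.~Liu and Shao \cite{LS26} showed that $\frac1{42}$ is such a point for surfaces. In the opposite direction, Filipazzi \cite[Theorem~1.3]{Fil20} showed that there is no accumulation for $\epsilon$-log canonical pairs when $\cC$ is finite.

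An infinite accumulation point is one that survives $\omega$ derivations. We continue the derivation transfinitely and find where it stops.

\begin{definition}\label{def}
\begin{itemize}
\item[(1)] For a metric space $P$, let $P^{(0)}=P$, let $P^{(\rho+1)}$ be the set of non-isolated points of $P^{(\rho)}$, and take intersections at limit ordinals. For $\cA\subseteq\bR$, we write $\cA^{(\rho)}$ for $(\overline{\cA})^{(\rho)}$ and call its elements \emph{accumulation points of order $\rho$}.
\item[(2)] Let $\beta=\beta(\cC)\geq1$ be the least ordinal with $\cC^{(\beta)}\subseteq\{1\}$, and put
\[
\lambda=\lambda(d,\cC):=\sup_{\alpha<\beta}\omega^{\alpha+d-1}=
\begin{cases}
\omega^{\alpha+d-1}&\text{if }\beta=\alpha+1,\\
\omega^{\beta}&\text{if $\beta$ is a limit ordinal.}
\end{cases}
\]
\end{itemize}
\end{definition}

Every countable ordinal $\beta\geq1$ occurs: take a closed copy of $\omega^\beta+1$ in $[0,1]$ with endpoints $0$ and $1$. Our main result says that $\beta$ is the only invariant of $\cC$ that matters.

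\begin{theorem}\label{main}
Let $d\geq2$ and let $\cC\subseteq[0,1]$ be any DCC set. Then $\Vol(d,\cC)$ and $\Vol_{\klt}(d,\cC)$ both have order type
\[
\omega^{\lambda\cdot\omega}=
\begin{cases}
\omega^{\omega^{\alpha+d}}&\text{if }\beta=\alpha+1,\\
\omega^{\omega^{\beta+1}}&\text{if $\beta$ is a limit ordinal.}
\end{cases}
\]
Each of them has an accumulation point of order $\rho$ if and only if $\rho<\lambda\cdot\omega$.
\end{theorem}

The case $\rho=\omega$ is Shao's theorem. Finite sets and the standard coefficients give the order type $\omega^{\omega^d}$, while $\{\frac12-\frac1n\mid n\geq2\}$ gives $\omega^{\omega^{d+1}}$. When $\beta$ is a limit ordinal, the answer does not depend on the dimension.

Accumulation points of high order come from zero-dimensional strata of the boundary.

\begin{theorem}\label{geometric}
Let $(Z,D)$ be a projective log smooth pair of dimension $d\geq2$, with $D$ reduced and $K_Z+D$ ample. Suppose that the components of $D$ are uniruled and that $D$ has $k\geq1$ strata of dimension zero. Then, for every DCC set $\cC$,
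\[
(K_Z+D)^d\in\Vol_{\klt}(d,\cC)^{(\lambda\cdot k)}.
\]
\end{theorem}

\begin{corollary}\label{one}
For every $d\geq2$ and every DCC set $\cC$, the number $1$ is an accumulation point of $\Vol_{\klt}(d,\cC)$ of order $\lambda\cdot\binom{d+2}{2}$.
\end{corollary}

Thus the constant $M_d$ of \cite[Corollary~1.3]{Sha25} can be taken to be $1$ in every dimension.

We also determine how fast the order can grow with the volume. One half of this result uses the following statement, which is needed nowhere else in the paper.
\begin{itemize}
\item[$(\mathrm{FG}_d)$] If $(Y,G)$ is a $d$-dimensional projective log smooth pair with $G$ reduced and $K_Y+G$ big, then its log canonical ring is finitely generated.
\end{itemize}
It holds for $d\leq4$; see \cite{Fuj10}. In all dimensions it follows from the existence of minimal models and log abundance, announced in the recent preprints \cite{Ope26a,Ope26b}. We have not verified those preprints, so we keep it as an explicit hypothesis.

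\begin{theorem}\label{growth}
Let $d\geq2$, let $\cC$ be a DCC set, and for $k\geq1$ let $v_k$ be the smallest accumulation point of $\Vol(d,\cC)$ of order $\lambda\cdot k$.
\begin{itemize}
\item[(1)] We have $v_k\leq d!\,k$.
\item[(2)] If $\beta$ is a successor ordinal and $(\mathrm{FG}_d)$ holds, then $v_k\geq ck$ for a constant $c=c(d,\cC)>0$.
\end{itemize}
\end{theorem}

For example, for $v\geq2$ the order type of $\Vol(2,\{0\})\cap(0,v]$ lies between $\omega^{\omega\cdot\lfloor v/2\rfloor}$ and $\omega^{\omega\cdot(\lfloor v/c\rfloor+1)}$.

\medskip
\noindent\textbf{Structure of the proof.}
By the method of Alexeev and Hacon--M\textsuperscript{c}Kernan--Xu \cite{Ale94,HMX13,HMX14}, used for accumulation points in \cite{Fil20}, volumes below a given bound are computed on finitely many log smooth pairs by imposing vanishing conditions along toroidal divisors. We encode these conditions by Newton polyhedra. They form a compact space on which the volume is continuous, and the upper bound follows from an estimate for the height of this space (Proposition~\ref{box}). The decomposition into boxes used there is familiar from the ordinal analysis of monomial ideals in \cite{AP04,AW19}.

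For the lower bound, we send the last coordinate of a toric valuation to infinity, as Shao does for surfaces \cite{Sha25}. We arrange the other coordinates and the coefficient in a well-ordered list in which no condition is implied by later ones (Proposition~\ref{covolumes}). Working at several strata at once, and removing the reduced boundary by weighted blow-ups, are ideas from \cite[Sections~3 and~6]{AL19}.

For Theorem~\ref{growth}(2), we show that all strata lying over one point of a suitable log canonical model contribute only one copy of $\lambda$, and then we count these points.

\section{Toric construction}

\subsection{Preliminaries}

We write $\otp$ for order type and $\oplus$ for the natural sum of ordinals. The ordinals below $\omega^\gamma$ are closed under $+$ and $\oplus$. The \emph{height} $\hgt P$ of a compact metric space $P$ is the least $\rho$ with $P^{(\rho)}=\emptyset$, or $\infty$ if there is none. By compactness, it is never a limit ordinal. The next two lemmas are standard.

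\begin{lemma}\label{height}
Let $P$ and $Q$ be compact metric spaces.
\begin{itemize}
\item[(1)] If $Q$ is a closed subset or a continuous image of $P$, then $\hgt Q\leq\hgt P$.
\item[(2)] $\hgt(P\times Q)\leq\hgt P\oplus\hgt Q$.
\item[(3)] Let $f\colon P\to Q$ be a continuous surjection and $y\in Q^{(\rho)}$. Then there is $x\in f^{-1}(y)$ such that $\hgt f(U)>\rho$ for every compact neighbourhood $U$ of $x$.
\item[(4)] Let $f$ be as in \textup{(3)} and let $P_0\subseteq P$ be closed. If each point outside $P_0$ has a compact neighbourhood $U$ with $\hgt f(U)\leq\rho$, then $Q^{(\rho)}\subseteq f(P_0)$, and so $\hgt Q\leq\rho+\hgt P_0$.
\end{itemize}
\end{lemma}

\begin{proof}
For a continuous surjection, $Q^{(\rho)}\subseteq f(P^{(\rho)})$ by induction and compactness. This gives (1). By induction on $\rho\oplus\sigma$, if $x\notin P^{(\rho+1)}$ and $y\notin Q^{(\sigma+1)}$, then $(x,y)\notin(P\times Q)^{((\rho\oplus\sigma)+1)}$. This gives (2).

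If (3) fails, cover $f^{-1}(y)$ by the interiors of finitely many compact sets $U_i$ with $\hgt f(U_i)\leq\rho$. Then $\bigcup f(U_i)$ is a neighbourhood of $y$. Its height is at most $\rho$, as derivation commutes with finite unions of closed sets. This contradicts $y\in Q^{(\rho)}$. Finally, (4) follows from (3) and (1).
\end{proof}

\begin{lemma}\label{real}
Let $\cA,\cA'\subseteq\bR$.
\begin{itemize}
\item[(1)] If $\cA$ is a bounded DCC set and $\cA^{(\rho)}=\emptyset$, then $\otp\cA<\omega^\rho$.
\item[(2)] If $\cA$ is a DCC set and $a\in\cA^{(\rho)}$, then $\otp(\cA\cap(a-\epsilon,a])\geq\omega^\rho$ for all $\epsilon>0$.
\item[(3)] $\cA^{(\rho)}+\cA'^{(\sigma)}\subseteq(\cA+\cA')^{(\rho+\sigma)}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), $\overline\cA$ is compact, well-ordered and homeomorphic to its order type. If $\rho\geq1$ and $\otp\cA\geq\omega^\rho$, then $\overline\cA$ has a point in position $\omega^\rho$, and this point lies in $\cA^{(\rho)}$. Part (2) follows by induction on $\rho$, because $\overline\cA$ accumulates only from below. For (3), if $a\in\cA^{(\rho)}$, then $a+\overline{\cA'}\subseteq(\cA+\cA')^{(\rho)}$ by translation. Now derive $\sigma$ more times.
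\end{proof}

\subsection{Spaces of Newton polyhedra}

Fix $n\geq1$. Put $\bO=\bR_{\geq0}^n$, $\one=(1,\dots,1)$ and $|\nu|=\langle\one,\nu\rangle$, and order vectors coordinatewise. For $\nu\in\bZ_{\geq1}^n$ and $a\geq0$, let
\[
H(\nu,a):=\{u\in\bO\mid\langle u,\nu\rangle\geq a\}.
\]
For $\Lambda\subseteq\bZ_{\geq1}^n$ and a compact set $\cA\subseteq[0,1]$, let $\cP(\Lambda,\cA)$ be the collection of sets
\[
\Gamma(\varphi):=\bigcap_{\nu\in\Lambda}H(\nu,\varphi(\nu))\subseteq\bO,
\qquad \varphi\colon\Lambda\to\cA\cup\{0\}.
\]
We use the metric
\[
\dist(\Gamma,\Gamma'):=\inf\{\epsilon\geq0\mid\Gamma+\epsilon\one\subseteq\Gamma',\ \Gamma'+\epsilon\one\subseteq\Gamma\}.
\]
Since $\langle u+\epsilon\one,\nu\rangle=\langle u,\nu\rangle+\epsilon|\nu|$, we have
\begin{equation}\label{close}
|\varphi(\nu)-\varphi'(\nu)|\leq\epsilon\text{ whenever }|\nu|\leq1/\epsilon
\ \Longrightarrow\ \dist(\Gamma(\varphi),\Gamma(\varphi'))\leq\epsilon.
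\end{equation}
So $\varphi\mapsto\Gamma(\varphi)$ is continuous for pointwise convergence, and $\cP(\Lambda,\cA)$ is compact.

Intersection is continuous for this metric. Hence, for finite unions $\Lambda=\bigcup\Lambda_i$ and $\cA=\bigcup\cA_j$ with $\cA_j$ compact, Lemma~\ref{height} gives
\begin{equation}\label{union}
\hgt\cP(\Lambda,\cA)\leq\bigoplus_{i,j}\hgt\cP(\Lambda_i,\cA_j).
\end{equation}

The support function $g_\Gamma(\nu):=\min_{u\in\Gamma}\langle u,\nu\rangle$ is concave and non-decreasing in $\nu$, and continuous in $\Gamma$. It satisfies $g_{\Gamma(\varphi)}\geq\varphi$ on $\Lambda$.

\begin{lemma}\label{drop}
Let $\Gamma=\Gamma(\varphi)$ and suppose that $g_\Gamma(\nu)>t$ for some $\nu\in\bZ^n_{\geq1}$ and $t>0$. Then any family of defining half-spaces which contain $H(\nu,t)$ may be omitted without changing $\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma_1$ be cut out by the remaining half-spaces, so that $\Gamma=\Gamma_1\cap H(\nu,t)$. A segment from a point of $\Gamma_1\setminus\Gamma$ to a point of $\Gamma$ would contain a point $u\in\Gamma$ with $\langle u,\nu\rangle=t$. This is impossible.
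\end{proof}

A \emph{box of dimension $m$} is a set $\nu_0+\sum_{i\in I}\bZ_{\geq0}e_i$ with $\nu_0\in\bZ^n_{\geq1}$ and $|I|=m$.

\begin{proposition}\label{box}
Let $\Lambda$ be a box of dimension $m\geq1$. Let $\cA\subseteq(0,1]$ be a compact set satisfying the ascending chain condition (ACC), with $\cA^{(\alpha+1)}=\emptyset$. Then
\[
\hgt\cP(\Lambda,\cA)<\omega^{\alpha+m}.
\]
\end{proposition}

\begin{proof}
We use lexicographic induction on $(\alpha,m)$. The set $\cA^{(\alpha)}$ is finite. Cut $[0,\infty)$ at its points into intervals closed on the left and open on the right. By the ACC, each interval meets $\cA$ in a compact set. By \eqref{union}, we may therefore assume that $\cA\neq\emptyset$ and $\cA^{(\alpha)}\subseteq\{b\}$, where $b=\min\cA$.

\smallskip
\emph{The case $\alpha=0$.} Here $\cA=\{b\}$. Let $\Gamma\neq\bO$ and choose $M$ with $\dist(\Gamma,\bO)>1/M$. By \eqref{close}, every $\Gamma(\varphi')$ near $\Gamma$ has $\varphi'(\nu)=b$ for some $\nu$ with $|\nu|\leq M$. The set
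\[
\Lambda_M:=\{\nu'\in\Lambda\mid\nu'_i\leq M\text{ for some }i\in I\}
\]
contains $\nu$, and each $\nu'\in\Lambda\setminus\Lambda_M$ satisfies $\nu'\geq\nu$. Hence $\Gamma(\varphi')\in\cP(\Lambda_M,\cA)$.

As $\Lambda_M$ is a finite union of boxes of dimension $m-1$, this space has height at most $\omega^{m-1}$. Indeed, it is finite if $m=1$, and induction applies otherwise. Lemma~\ref{height}(4) now gives $\hgt\cP(\Lambda,\cA)\leq\omega^{m-1}+1<\omega^m$.

\smallskip
\emph{The case $\alpha>0$.} The closed subset $P_0:=\cP(\Lambda,\{b\})$ has height less than $\omega^m$. For $t>b$, the compact set $\cA_t:=\cA\cap[t,1]$ satisfies $\cA_t^{(\alpha'+1)}=\emptyset$ for some $\alpha'<\alpha$. By induction,
\begin{equation}\label{lower-rank}
\hgt\cP(\Lambda,\cA_t)<\omega^{\alpha'+m}\leq\omega^{\alpha+m-1}.
\end{equation}

Let $\Gamma\notin P_0$. Choose $\nu\in\Lambda$ and $t$ with $b<t<g_\Gamma(\nu)$, and put $\Lambda':=\{\nu'\in\Lambda\mid\nu'\not\geq\nu\}$. For $\Gamma'=\Gamma(\varphi')$ near $\Gamma$, we still have $g_{\Gamma'}(\nu)>t$. By Lemma~\ref{drop}, we may omit from $\Gamma'$ every half-space with $\nu'\geq\nu$ and $\varphi'(\nu')\leq t$. Thus a neighbourhood of $\Gamma$ lies in the image under intersection of
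\begin{equation}\label{two-factors}
\cP(\Lambda,\cA_t)\times\cP(\Lambda',\cA).
\end{equation}
If $m\geq2$, then $\Lambda'$ is a finite union of boxes of dimension $m-1\geq1$. So this product has height less than $\omega^{\alpha+m-1}$, by \eqref{lower-rank} and induction.

If $m=1$, then $\Lambda'$ is finite, and we shrink it using concavity. On the half-line $\Lambda$, the function $g_\Gamma$ is concave, non-decreasing, and greater than $b$ at $\nu$. Therefore
\[
\Lambda'':=\{\nu'\in\Lambda'\mid g_\Gamma(\nu')=b\}
\]
has at most one element. Take $t$ so close to $b$ that $g_\Gamma$ has no value in $(b,t]$ on $\Lambda'$. For $\Gamma'$ near $\Gamma$ and $\nu'\in\Lambda'\setminus\Lambda''$, either $g_{\Gamma'}(\nu')<b$ or $g_{\Gamma'}(\nu')>t$. In the first case $\varphi'(\nu')=0$. In the second, the half-space at $\nu'$ may be omitted if $\varphi'(\nu')\leq t$. So we can replace $\Lambda'$ by $\Lambda''$ in \eqref{two-factors}. Since $\hgt\cP(\Lambda'',\cA)\leq\alpha+1\leq\omega^\alpha+1$, the new product has height at most $\omega^\alpha\cdot2$ by \eqref{lower-rank}.

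For every $m$, Lemma~\ref{height}(4) now yields
\[
\hgt\cP(\Lambda,\cA)\leq\omega^{\alpha+m-1}\cdot2+\omega^m<\omega^{\alpha+m}.\qedhere
\]
\end{proof}

From now on, $d\geq2$ and $\cC$ are fixed. Put
\[
\cA_\cC:=\{1-c\mid c\in\overline\cC\}\cup\{0\},\qquad
\cA^\circ_\cC:=\{1-c\mid c\in\cC,\ c<1\}.
\]
The set $\cA_\cC$ is compact and satisfies the ACC, and $1\in\cA^\circ_\cC$. For $1\leq n\leq d$, let $\cP_n:=\cP(\Lambda,\cA_\cC)$, where $\Lambda$ is the set of primitive vectors in $\bZ^n_{\geq1}$.

\begin{corollary}\label{local}
We have $\cP_n^{(\lambda)}\subseteq\{\bO\}$. If $\beta$ is a successor ordinal and $n<d$, then $\hgt\cP_n<\lambda$.
\end{corollary}

\begin{proof}
If $\Gamma\neq\bO$, there is $t>0$ such that $g_{\Gamma'}(\one)>t$ for all $\Gamma'$ near $\Gamma$. A defining half-space $H(\nu,a)$ contains $H(\one,t)$ if $a\leq t$ or $\min_i\nu_i\geq1/t$. By Lemma~\ref{drop}, a neighbourhood of $\Gamma$ lies in $\cP(\Lambda',\cA_\cC\cap[t,1])$, where $\Lambda'$ is a finite union of boxes of dimension $m=\max\{n-1,1\}\leq d-1$.

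The compact set $\cA_\cC\cap[t,1]$ has height at most $\alpha+1$ for some $\alpha<\beta$. So the neighbourhood has height less than $\omega^{\alpha+m}\leq\lambda$, by Proposition~\ref{box}. This proves the first claim.

Let $\beta=\alpha+1$. For $2\leq n<d$, the same estimate gives $\hgt\cP_n\leq\omega^{\alpha+n-1}+1<\lambda$. The space $\cP_1\cong\cA_\cC$ has height at most $\alpha+2<\omega^{\alpha+1}\leq\lambda$.
\end{proof}

\subsection{Construction of a transfinite series of polyhedra}

We need a quantitative way to separate lattice points in lexicographic order. For $p\in\bZ_{\geq1}^{d-1}$ and $0\leq i\leq d-1$, put
\[
N_i(p):=\prod_{j>i}(2p_j+1),\qquad u_p:=(N_1(p),\dots,N_{d-1}(p)),\qquad\eta(p):=\frac1{N_0(p)}.
\]

\begin{lemma}\label{lex}
If $p$ precedes $p'$ lexicographically, then
\[
\langle u_p,p'\rangle>(1+\eta(p'))\langle u_p,p\rangle.
\]
\end{lemma}

\begin{proof}
Write $N_i=N_i(p)$. From $2p_jN_j=N_{j-1}-N_j$ we get $\sum_{j>i}p_jN_j=(N_i-1)/2$. In particular, $\langle u_p,p\rangle<N_0/2$. If $i$ is the first index with $p_i\neq p'_i$, then $\langle u_p,p'-p\rangle\geq N_i-(N_i-1)/2>N_i/2$. It remains to note that $N_i/N_0=\prod_{j\leq i}(2p_j+1)^{-1}\geq\eta(p')$.
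\end{proof}

Now take $n=d$, and let $\covol\Gamma$ be the Euclidean volume of $\bO\setminus\Gamma$. For $M\geq1$, let $\cN_M$ be the set of numbers $\covol\Gamma(\varphi)$, where $\varphi$ is supported on finitely many primitive vectors of $\bZ^d_{\geq M}$ and has its nonzero values in $\cA^\circ_\cC$.

\begin{proposition}\label{covolumes}
For every $M\geq1$, we have $0\in\cN_M^{(\lambda)}$.
\end{proposition}

\begin{proof}
Fix $\alpha<\beta$, and choose $b>0$ with $1-b\in\cC^{(\alpha)}$. Let
\[
\Omega:=\{(p,a)\mid p\in\bZ^{d-1}_{\geq M},\ a\in\cA^\circ_\cC,\ b\leq a\leq(1+\eta(p))b\}.
\]
Order $\Omega$ first lexicographically by $p$, and then by decreasing $a$. This is a well-order. By Lemma~\ref{real}(2), each $p$ contributes an interval of type at least $\omega^\alpha$. Hence $\otp\Omega\geq\omega^\alpha\cdot\omega^{d-1}$. Moreover,
\begin{equation}\label{separate}
(p,a)\prec(p',a')\ \Longrightarrow\ \frac{a'}{\langle u_p,p'\rangle}<\frac{a}{\langle u_p,p\rangle}.
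\end{equation}
This is clear if $p=p'$. Otherwise it follows from Lemma~\ref{lex} and $a'\leq(1+\eta(p'))a$.

For $\xi\leq\otp\Omega$, call $\Gamma$ \emph{$\xi$-admissible} if it is a finite intersection of sets $H((p',q'),a')$, where the $(p',q')\in\bZ^d_{\geq M}$ are distinct primitive vectors and each $(p',a')$ is an element of $\Omega$ in position at least $\xi$. We prove by induction on $\xi$ that every such $\Gamma$ satisfies $\covol\Gamma\in\cN_M^{(\xi)}$. The case $\xi=0$ is the definition of $\cN_M$.

Let $\zeta<\xi$, and let $(p,a)$ be the element of $\Omega$ in position $\zeta$. For every large prime $q$, the polyhedron $\Gamma_q:=\Gamma\cap H((p,q),a)$ is $\zeta$-admissible. By \eqref{separate}, if $s$ is slightly smaller than $a/\langle u_p,p\rangle$, the point $(su_p,0)$ lies in $\Gamma$ and in no $\Gamma_q$. Both sets are closed and convex with nonempty interior, so
\[
0<\covol\Gamma_q-\covol\Gamma\leq\covol H((p,q),a)\leq\frac1q.
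\]
By induction $\covol\Gamma_q\in\cN_M^{(\zeta)}$, and therefore $\covol\Gamma\in\cN_M^{(\zeta+1)}$. As $\zeta<\xi$ is arbitrary, the induction is complete.

The empty intersection $\bO$ is $\xi$-admissible for $\xi=\omega^{\alpha+d-1}$. Letting $\alpha<\beta$ vary proves the proposition.
\end{proof}

\section{Proof of the main results}

The upper bound in Theorem~\ref{main} rests on the following statement, which we prove first.

\begin{proposition}\label{upper}
For every $v>0$, the closure of $\Vol(d,\cC)\cap(0,v]$ has height less than $\lambda\cdot\omega$.
\end{proposition}

\subsection{Proof of Proposition~\ref{upper}}

Let $(Z,D)$ be a projective log smooth pair of dimension $d$ with $D$ reduced, and put $L=K_Z+D$. A divisor over $Z$ is \emph{toroidal} if its log discrepancy for $(Z,D)$ is zero. Such divisors correspond to pairs $(W,\nu)$, where $W$ is a stratum of $D$ of some codimension $n\geq1$ and $\nu\in\bZ^n_{\geq1}$ is primitive. The associated valuation is monomial, with weights $\nu$, in local equations $x_1,\dots,x_n$ of the components of $D$ through $W$.

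A \emph{weight} is a function $\varphi$ from the set of toroidal divisors to $[0,1]$. We define
\begin{gather*}
R_m(\varphi):=\{s\in H^0(Z,mL)\mid\ord_Es\geq m\varphi(E)\text{ for all toroidal }E\},\\
V(\varphi):=\limsup_{m\to\infty}\frac{d!\dim R_m(\varphi)}{m^d}.
\end{gather*}
Expand $s$ as a power series in $x_1,\dots,x_n$ at the generic point of $W$. The conditions belonging to $W$ say that all exponents lie in $m\Gamma_W$, where $\Gamma_W:=\Gamma(\varphi(W,\cdot))$. So if $\varphi$ takes values in $\cA_\cC$, then $R_m$ and $V$ depend only on the point
\[
\Gamma=(\Gamma_W)_W\in\cP(Z,D):=\prod_W\cP_{\operatorname{codim}W},
\]
and we also write $R_m(\Gamma)$ and $V(\Gamma)$.

\begin{lemma}\label{continuous}
The function $V$ is continuous on $\cP(Z,D)$.
\end{lemma}

\begin{proof}
Choose an effective divisor $F$ which contains no stratum and admits a nonzero section $f\in H^0(Z,F)$ vanishing on $D$. Suppose that $\dist(\Gamma_W,\Gamma'_W)<\epsilon$ for all $W$, and let $r=\lceil m\epsilon\rceil$.

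Multiplication by $f^r$ embeds $R_m(\Gamma)$ in the space of sections of $mL+rF$ whose exponents at every $W$ lie in $m\Gamma'_W$. Since $F$ contains no stratum, this space meets the natural subspace $H^0(mL)\subseteq H^0(mL+rF)$ exactly in $R_m(\Gamma')$. Hence
\[
\dim R_m(\Gamma)\leq\dim R_m(\Gamma')+h^0(mL+rF)-h^0(mL).
\]
By symmetry, $|V(\Gamma)-V(\Gamma')|\leq\vol(L+\epsilon F)-\vol(L)$, which tends to zero with $\epsilon$.
\end{proof}

\begin{lemma}\label{compare}
Let $(X,B)$ be a projective log canonical pair with $X$ birational to $Z$. Suppose that $D$ contains the strict transform of $\operatorname{Supp}B$ and every divisor contracted by $Z\dashrightarrow X$. Put $\varphi(E)=1-\mult_EB$ if $E$ appears on $X$, and $\varphi(E)=0$ otherwise. Then $\varphi$ has finite support, and for all $m\geq1$,
\[
H^0(X,\lfloor m(K_X+B)\rfloor)=R_m(\varphi).
\]
\end{lemma}

\begin{proof}
A toroidal divisor on $X$ is a component of $D$ or is contracted by $X\dashrightarrow Z$. So there are finitely many of them.

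Regard both sides as spaces of rational $m$-canonical forms. As $(X,B)$ is log canonical, a form on the left has a pole of order at most $m$ along any divisor over $X$. By the assumption on $D$, it has no pole on $Z\setminus D$. Thus it lies in $H^0(Z,mL)$.

Now let $s\in H^0(Z,mL)$, and let $E$ be a prime divisor on $X$ with log discrepancy $a\in\bZ_{\geq0}$ for $(Z,D)$. As a form, $s$ has order $\ord_Es+m(a-1)$ along $E$. The requirement that this be at least $-m\mult_EB$ is automatic for $a\geq1$. For $a=0$, it reads $\ord_Es\geq m\varphi(E)$.
\end{proof}

Conversely, let $\varphi$ be any weight with finite support. There is a sequence of blow-ups of strata $Y\to Z$ such that every divisor in the support appears on $Y$. With $D_Y$ the reduced preimage of $D$, put
\begin{equation}\label{model}
B_\varphi:=D_Y-\sum_E\varphi(E)E.
\end{equation}
The pair $(Y,B_\varphi)$ is log smooth, and $\vol(K_Y+B_\varphi)=V(\varphi)$ by Lemma~\ref{compare}.

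\begin{lemma}\label{finite}
For each $v>0$, the set $\Vol(d,\cC)\cap(0,v]$ is contained in the union of the sets $V(\cP(Z,D))$ for finitely many pairs $(Z,D)$.
\end{lemma}

\begin{proof}
The pairs in question are log birationally bounded, by \cite[Theorem~1.3]{HMX14} and \cite[Lemma~2.3.4 and Theorem~3.1]{HMX13}. That is, there is a projective family $(\mathcal Z,\mathcal D)\to T$ over a base of finite type such that each $(X,B)$ is birational to a fibre $Z_t$, with $D_t$ as in Lemma~\ref{compare}. After resolving, adding the exceptional divisors to $\mathcal D$, stratifying $T$ and making a finite base change, we may assume that $T$ is smooth, the family is log smooth, and all strata have irreducible fibres.

Let $\varphi$ be the weight of $(X,B)$ on $(Z_t,D_t)$. It has values in $\cA_\cC$. The construction \eqref{model} can be performed over the whole connected component of $T$ containing $t$, and gives a log smooth family of log canonical pairs. The log canonical volume is constant in such a family, by \cite[Theorem~1.8(3)]{HMX13} for rational coefficients and by continuity in general. Hence one fibre from each connected component of $T$ suffices.
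\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
By Corollary~\ref{local}, each factor of $\cP(Z,D)$ has height at most $\lambda+1$. Since $\lambda\cdot\omega$ is a power of $\omega$, Lemmas~\ref{height} and~\ref{continuous} show that $V(\cP(Z,D))$ is compact of height less than $\lambda\cdot\omega$. Now apply Lemma~\ref{finite}.
\end{proof}

\subsection{Proof of Theorems~\ref{main}, \ref{geometric} and Corollary~\ref{one}}

The boundary $B_\varphi$ usually has components of coefficient $1$, which need not belong to $\cC$. The next lemma removes them. For surfaces, compare \cite[Section~3]{AL19}.

\begin{lemma}\label{remove}
Suppose that the components of $D$ are uniruled. Let $\varphi$ be a weight with finite support and values in $\cA^\circ_\cC\cup\{0\}$, such that $V(\varphi)>0$. Then $V(\varphi)$ lies in the closure of $\Vol_{\klt}(d,\cC)$.
\end{lemma}

\begin{proof}
Define $\varphi_q$ by changing the value of $\varphi$ to $1$ at $(W,(q,1))$ and $(W,(1,q))$, for every stratum $W$ of codimension two. By \eqref{close} and Lemma~\ref{continuous}, $V(\varphi_q)\to V(\varphi)$. So it suffices to show that $V(\varphi_q)\in\Vol_{\klt}(d,\cC)$ whenever $V(\varphi_q)>0$.

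Let $S$ be a component of $D$ and put $G=(D-S)|_S$. Take $0\neq s\in R_m(\varphi_q)$, and let $r=\ord_Ss$. The leading term of $s$ along $S$ is a nonzero section of $m(K_S+G)-rS|_S$. If it vanishes to order $l$ along a component $W$ of $G$, then $(r,l)$ is an exponent of $s$ at $W$, so $qr+l\geq m$. Subtracting $(m-qr)G$, we see that
\[
K_S+\frac rm\,(qG-S|_S)
\]
is pseudo-effective. But $K_S$ is not, since $S$ is uniruled. Hence $r/m\geq2\epsilon$ for some $\epsilon\in(0,1)$ independent of $S$, $m$ and $s$. It follows that $\ord_Es\geq2\epsilon m$ for every toroidal divisor $E$.

Let $(Y,B_{\varphi_q})$ be as in \eqref{model}, and put $B':=B_{\varphi_q}-\epsilon\lfloor B_{\varphi_q}\rfloor$. Then $(Y,B')$ is klt, and $H^0(\lfloor m(K_Y+B')\rfloor)=R_m(\varphi_q)$ by Lemma~\ref{compare} and the preceding estimate. By \cite[Theorem~1.2]{BCHM}, $(Y,B')$ has a log canonical model $(X,B)$, which is klt of volume $V(\varphi_q)$. Along each component of $\lfloor B_{\varphi_q}\rfloor$, the asymptotic order of vanishing of $K_Y+B'$ is at least $\epsilon$. These components are therefore contracted by $Y\dashrightarrow X$, and the coefficients of $B$ belong to $\cC$.
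\end{proof}

\begin{proof}[Proof of Theorem~\ref{geometric}]
Let $z_1,\dots,z_k$ be the strata of dimension zero. The ample divisor $L$ has positive Seshadri constant at this set of points. So there is an integer $M$ with $k/M^d<L^d$ such that
\[
H^0(Z,mL)\longrightarrow\bigoplus_{i=1}^k\cO_{Z,z_i}/\mathfrak m_{z_i}^{\lceil m/M\rceil}
\]
is surjective for all $m\gg0$.

Let $\varphi$ be supported on finitely many divisors $(z_i,\nu)$ with $\nu\in\bZ^d_{\geq M}$, with nonzero values in $\cA^\circ_\cC$. Every point $u\in\bO\setminus m\Gamma_{z_i}$ has $|u|<m/M$. Hence the codimension of $R_m(\varphi)$ in $H^0(Z,mL)$ is the total number of lattice points in the sets $\bO\setminus m\Gamma_{z_i}$. Consequently,
\[
V(\varphi)=L^d-d!\sum_{i=1}^k\covol\Gamma_{z_i}\geq L^d-\frac{k}{M^d}>0.
\]

By Lemma~\ref{remove}, the closure of $\Vol_{\klt}(d,\cC)$ contains the set
\[
L^d-d!\,(\cN_M+\dots+\cN_M)\qquad(k\text{ summands}).
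\]
By Proposition~\ref{covolumes} and Lemma~\ref{real}(3), $0$ is an accumulation point of order $\lambda\cdot k$ of the sum in parentheses. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{one}]
Apply Theorem~\ref{geometric} to $\bP^d$ with $N\geq d+2$ general hyperplanes. We obtain
\begin{equation}\label{hyperplanes}
(N-d-1)^d\in\Vol_{\klt}(d,\cC)^{\left(\lambda\cdot\binom Nd\right)}.
\end{equation}
The case $N=d+2$ is Corollary~\ref{one}. As $N$ grows, we get accumulation points of every order below $\lambda\cdot\omega$. By Lemma~\ref{real}(2), $\otp\Vol_{\klt}(d,\cC)\geq\omega^{\lambda\cdot\omega}$.

By Proposition~\ref{upper}, $\Vol(d,\cC)$ has no accumulation point of order $\lambda\cdot\omega$. By Lemma~\ref{real}(1), each of its proper initial segments has order type less than $\omega^{\lambda\cdot\omega}$. Thus $\otp\Vol(d,\cC)\leq\omega^{\lambda\cdot\omega}$.
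\end{proof}

\subsection{Proof of Theorem~\ref{growth}}

We need two more lemmas.

\begin{lemma}\label{nearby}
Every $\Gamma\in\cP_n$ equals $\Gamma(\varphi)$ for a finitely supported function $\varphi$ with values in $\cA_\cC$. Every $\Gamma'\in\cP_n$ sufficiently close to $\Gamma$ is contained in $\Gamma$.
\end{lemma}

\begin{proof}
If $\nu\leq\nu'$ and $a\geq a'$, then $H(\nu,a)\subseteq H(\nu',a')$. By Dickson's lemma and the ACC, this relation on pairs $(\nu,a)$ is a well-quasi-order. So for any $\varphi$, finitely many of its half-spaces cut out $\Gamma(\varphi)$.

Suppose that $\Gamma(\varphi_i)\to\Gamma$ and $\Gamma(\varphi_i)\not\subseteq\Gamma$ for all $i$. Passing to a subsequence, $\varphi_i\to\varphi$ pointwise, and then $\Gamma=\Gamma(\varphi)$. By the ACC, for each $\nu$ we have $\varphi_i(\nu)\geq\varphi(\nu)$ when $i\gg0$. Only finitely many $\nu$ matter for $\Gamma(\varphi)$, so $\Gamma(\varphi_i)\subseteq\Gamma$ for $i\gg0$. This is a contradiction.
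\end{proof}

We say that a log canonical pair has \emph{coregularity zero at} a closed point $x$ if, on some log resolution, the coefficient one part of the crepant boundary has a zero-dimensional stratum over $x$. The following is a standard application of the vanishing theorems.

\begin{lemma}\label{count}
Let $(X,G)$ be a projective log canonical pair of dimension $d$, with $G$ reduced and $K_X+G$ ample. If it has coregularity zero at distinct points $x_1,\dots,x_l$, then $l\leq c_1\vol(K_X+G)$, where $c_1$ depends only on $d$.
\end{lemma}

\begin{proof}
Since $G$ is reduced, $2(K_X+G)$ is Cartier at every point of coregularity zero; see \cite[Section~1.6]{FMM22} and \cite[Theorem~4.18]{Fuj01}.

Take a log resolution $f\colon Y\to X$ of the pair and of the maximal ideals of the $x_j$, and write $K_Y+\Delta=f^*(K_X+G)$. Let $S_j\neq0$ be the sum of the components of $\Delta^{=1}$ mapping to $x_j$, and let $S=\sum S_j$. By the normal crossing condition, no stratum of $\Delta^{=1}-S$ maps to a point $x_j$. Put $M:=2K_Y+\lceil\Delta\rceil+\Delta^{=1}$, so that
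\[
M-S=K_Y+\bigl(\Delta^{=1}-S+\lceil\Delta\rceil-\Delta\bigr)+f^*(K_X+G).
\]
By the vanishing and torsion-free theorem \cite[Theorem~6.3]{Fuj11}, we have $H^1(X,f_*\cO_Y(M-S))=0$, and $R^1f_*\cO_Y(M-S)$ has no nonzero section supported on the points $x_j$. Hence
\[
H^0(Y,M)\longrightarrow\bigoplus_jH^0(S_j,M|_{S_j})
\]
is surjective. Over a neighbourhood of $x_j$ we have $M\sim M-2(K_Y+\Delta)=\lceil-\Delta^{<1}\rceil$. This divisor is effective and has no component in common with $S_j$. So each summand is nonzero, and $l\leq h^0(Y,M)\leq h^0(X,2(K_X+G))$.

By \cite[Theorem~1.3]{HMX14}, there is an even integer $m$, depending only on $d$, such that $|m(K_X+G)|$ defines a birational map. The degree $e$ of its image satisfies $1\leq e\leq m^d\vol(K_X+G)$. As the image is nondegenerate, $l\leq h^0(m(K_X+G))\leq e+d\leq(d+1)e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
For (1), let $N\geq d+2$ be minimal with $\binom Nd\geq k$. By \eqref{hyperplanes}, $v_k\leq(N-d-1)^d$. This equals $1$ if $N=d+2$, and is at most $d!\binom{N-1}{d}<d!\,k$ otherwise.

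We prove (2) in three steps.

\smallskip
\emph{Step 1: localization.} By Lemma~\ref{finite}, $v_k\in V(\cP(Z,D))^{(\lambda\cdot k)}$ for some pair $(Z,D)$. By Lemma~\ref{height}(3), there is a point $\Gamma$ with $V(\Gamma)=v_k$ such that $\hgt V(U)>\lambda\cdot k$ for all its compact neighbourhoods $U$. Define a continuous function on $\cP(Z,D)$ by $V_\Gamma(\Gamma'):=V(\Gamma\cap\Gamma')$. It agrees with $V$ near $\Gamma$, by Lemma~\ref{nearby}. Thus
\begin{equation}\label{large}
\hgt V_\Gamma(\cP(Z,D))>\lambda\cdot k.
\end{equation}

\emph{Step 2: an auxiliary log canonical model.} By Lemma~\ref{nearby} and \eqref{model}, $\Gamma$ is represented by a log smooth pair $(Y,B)$ of volume $v_k>0$ with coefficients in the DCC set $\overline\cC\cup\{1\}$. Let $c_0$ be the least positive element of this set, and put $G=\lceil B\rceil\leq B/c_0$.

There is $\delta=\delta(d,\cC)>0$ such that $K_Y+(1-\delta)B$ is big; see \cite[Lemma~7.3]{HMX14} or \cite[Theorem~8.1]{BZ16}. With $c_2=1+1/(\delta c_0)$, it follows that $c_2(K_Y+B)-(K_Y+G)$ is big. So $\vol(K_Y+G)\leq c_2^dv_k$.

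By $(\mathrm{FG}_d)$, the pair $(Y,G)$ has a log canonical model $(X,G_X)$. Put $R'_m:=H^0(Y,m(K_Y+G))$, so that $R_m(\Gamma)\subseteq R'_m\subseteq H^0(Z,mL)$. Choose $r$ such that $r(K_X+G_X)$ is very ample and $R'_r$ generates $\bigoplus_mR'_{rm}$.

Call a zero-dimensional stratum $z$ of $D$ \emph{free} if some $s_0\in R'_r$ does not vanish at $z$. Then $Z\dashrightarrow X$ is a morphism near $z$, and the form $s_0$ generates both $rL$ at $z$ and $r(K_X+G_X)$ at its image. So the morphism is crepant near $z$, and $(X,G_X)$ has coregularity zero at the image. Let $x_1,\dots,x_l$ be the distinct images of the free strata. By Lemma~\ref{count},
\begin{equation}\label{few}
l\leq c_1c_2^d\,v_k.
\end{equation}

\emph{Step 3: the inequality $k\leq l$.} Write $\cP(Z,D)=P_0\times\dots\times P_l$. For $j\geq1$, $P_j$ collects the factors of the free strata over $x_j$, and $P_0$ collects all other factors. Each point of $P_j$ determines, through $V_\Gamma$, a continuous function on $\prod_{i\neq j}P_i$. Let $Q_j$ be the set of these functions with the supremum metric. The map $P_j\to Q_j$ is continuous, and $V_\Gamma$ factors through a Lipschitz function on $\prod_jQ_j$. We claim that
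\begin{equation}\label{factors}
\hgt Q_0<\lambda,\qquad\hgt Q_j\leq\lambda+1\quad(1\leq j\leq l).
\end{equation}

For $\mu>0$, fix a primitive vector $\nu_\mu\in\bZ^d_{\geq1/\mu}$, and let $\cP_{d,\mu}\subseteq\cP_d$ consist of the polyhedra contained in $H(\nu_\mu,1)$. This compact set does not contain $\bO$, so $\hgt\cP_{d,\mu}<\lambda$ by Corollary~\ref{local}. If, for all $m$, every section in $R_m(\Gamma\cap\Gamma')$ has multiplicity at least $\mu m$ at $z$, then we may replace $\Gamma'_z$ by $\Gamma'_z\cap H(\nu_\mu,1)\in\cP_{d,\mu}$ without changing these spaces of sections.

If $z$ is not free and $s\in R'_m$, then $s^r\in(R'_r)^m$, so $\mult_zs\geq m/r$. Hence $Q_0$ is an image of a finite product of copies of $\cP_{d,1/r}$ and of spaces $\cP_n$ with $n<d$. As $\beta$ is a successor ordinal, Corollary~\ref{local} gives $\hgt Q_0<\lambda$.

Now let $j\geq1$, and take a point of $P_j$ other than $(\bO,\dots,\bO)$. On a compact neighbourhood $U$ of it, we have $g_{\Gamma'_z}(\one)\geq t$ for a fixed $t>0$ and a fixed free stratum $z$ over $x_j$. So every $s\in R_m(\Gamma\cap\Gamma')$ has $\mult_zs\geq tm$, whatever the coordinates of $\Gamma'$ outside $P_j$ are. Write $s^r=hs_0^m$ with $h\in\cO_{X,x_j}$, where $s_0\in R'_r$ does not vanish at $x_j$.

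By Izumi's theorem \cite{Ree89}, any two divisorial valuations centred at the normal point $x_j$ bound each other on $\cO_{X,x_j}$ up to a constant factor. Applying this to $h$, we find $\mu>0$, independent of $s$ and $m$, such that $\mult_{z'}s\geq\mu m$ for every free stratum $z'$ over $x_j$. Thus the image of $U$ in $Q_j$ lies in the image of a product of copies of $\cP_{d,\mu}$, and has height less than $\lambda$. Lemma~\ref{height}(4) completes the proof of \eqref{factors}.

By \eqref{factors} and Lemma~\ref{height}, $\hgt V_\Gamma(\cP(Z,D))<\lambda\cdot(l+1)$. Comparing with \eqref{large} gives $k\leq l$. Together with \eqref{few}, this yields $v_k\geq k/(c_1c_2^d)$.
\end{proof}

\section{Further discussions}

The product construction of \cite[Corollary~4.1]{Sha25} transfers our lower bound to Iitaka volumes.

\begin{corollary}
Let $2\leq\kappa\leq d$ and let $\cC$ be a DCC set. The Iitaka volumes of $d$-dimensional projective klt pairs with Iitaka dimension $\kappa$ and coefficients in $\cC$ have accumulation points of every order less than $\lambda(\kappa,\cC)\cdot\omega$.
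\end{corollary}

\begin{proof}
Taking the product with an abelian variety of dimension $d-\kappa$ does not change the log canonical ring. So the set in question contains $\Vol_{\klt}(\kappa,\cC)$, and Theorem~\ref{main} applies.
\end{proof}

Our proof of Theorem~\ref{growth}(2) does not cover limit ordinals $\beta$. In that case $\lambda$ is independent of $d$, and the factors of $\cP(Z,D)$ belonging to strata of positive dimension are no longer negligible. The constant $c$ that we obtain is also not explicit.

\begin{question}
Does $v_k/k$ converge to a positive limit for every $d\geq2$ and every DCC set $\cC$? If so, what is the limit for $d=2$ and $\cC=\{0\}$?
\end{question}

\end{document}
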